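\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bn}{\bar{\nabla}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\renewcommand\theequation{\arabic{section}.\arabic{equation}}

\begin{document}

\title{The gravitational spin Hall effect of Dirac fields beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact solutions of the Dirac equation on a curved spacetime with a fixed electromagnetic field, and we determine how accurately the gravitational spin Hall equations describe them. For positive-energy solutions, we prove that expectation values of position, momentum and spin are transported by a single system of Mathisson-Papapetrou type, with error bounds that are uniform in the mass down to $m=0$. An antilinear symmetry that reverses the sign of $\hbar$ is shown to make every even order of the semiclassical expansion independent of the spin, and every odd order linear in it. Consequently, the first-order spin Hall equations, averaged over the initial state, give the spin Hall splitting of wave packets with an error of order $\hbar^3$. An example shows that this order is optimal.
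\end{abstract}

\maketitle

\section{Introduction}

A wave packet of short wavelength moves approximately like a point particle. A semiclassical description turns this observation into ordinary differential equations. To use it with confidence, one also has to know which observable of the wave is represented by the particle, and how large the error is.

For waves with spin, the first correction to the classical motion couples the spin to the trajectory. The resulting spin Hall effects are familiar in optics and condensed matter physics \cite{Bliokh,Sinova}, and they can be expressed through a Berry curvature on phase space \cite{LF}.

Spacetime curvature produces similar effects for light \cite{GSHE,HO} and for Dirac particles \cite{Audretsch,Rudiger,OST}. Oancea and Kumar \cite{OK} used a Wentzel-Kramers-Brillouin (WKB) expansion to obtain spin Hall equations for charged Dirac fields on an arbitrary background, and they identified them as cases of the Mathisson-Papapetrou equations. Their derivation is formal, it stops at first order in $\hbar$, and it treats massive and massless fields separately. Formal kinetic equations are known at first order for general mass \cite{SDZ,HHY,LMH}, and at second order for massless fermions \cite{HHM}.

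Rigorous results are available in other settings. Panati, Spohn and Teufel \cite{PST} developed a general adiabatic expansion to all orders, and they computed the first-order effect of the spin on the motion of a massive Dirac particle in flat spacetime. Corrected classical flows with an error of order $\hbar^2$ were justified for nondegenerate bands in Ref.~\cite{ST}, and for spin-orbit Hamiltonians in Ref.~\cite{GLT}. More recently, Golse and M\"oller \cite{GM} studied the rate of the classical limit of the Dirac equation in flat spacetime. Collingbourne, Oancea and Sbierski \cite{COS} proved the spin Hall effect of light in an inhomogeneous medium, with an error of second order in the wavelength.

In this paper, we prove that the spin Hall equations govern exact Dirac fields on curved spacetime, and that their spin-dependent predictions hold to one order more than the WKB derivation suggests. For an observable $\cA$ built from position, momentum and spin, we obtain
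\begin{equation}\label{eq:intro}
 \ev{\cA}_t=\ev{\cA^{[t]}}_0+\hbar^2\ev{c_2}_0+\Or(\hbar^3).
\end{equation}
Here, $\cA^{[t]}$ is the value of $\cA$ after following the spin Hall equations for a time $t$, and $c_2$ is a function of position and momentum only. The second-order term therefore cancels when two polarizations are compared. The estimate is uniform for $m\geq0$ in a bounded interval, and the alternation between spin-dependent and spin-independent terms continues to all orders. We use the known method of almost invariant projectors \cite{HS,EW,NS,PST,BG}. The new elements are the parity of the expansion in $\hbar$ and the identification, with mass-uniform bounds, of its first-order term with the covariant ray equations.

The text has the following structure. In Sec.~\ref{sec:dirac}, we write the Dirac equation in Hamiltonian form. In Sec.~\ref{sec:expansion}, we introduce the observables, the positive-energy projector and the symmetry that reverses $\hbar$. In Sec.~\ref{sec:dynamics}, we derive the ray equations and prove the main result, Eq.~\eqref{eq:main}. Section~\ref{sec:packets} applies it to wave packets and compares it with earlier work, and Sec.~\ref{sec:conclusions} concludes. The longer calculations are given in the appendices.

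\textit{Notation and conventions:} The signature is $(-\,+\,+\,+)$, $g=|\det g_{\mu\nu}|$, $F_{\mu\nu}=2\nabla_{[\mu}A_{\nu]}$, and $[\nabla_\mu,\nabla_\nu]v^\alpha=R^\alpha{}_{\beta\mu\nu}v^\beta$. Greek indices refer to spacetime coordinates, and hatted Greek indices to an orthonormal tetrad. The indices $(i,j)$ label spatial coordinates, $(a,b,c,d)$ label the spatial legs of the tetrad, and $(K,L)$ label coordinates on the cotangent bundle of spacetime. For matrices, we write $B\circ G=\frac12(BG+GB)$.

\section{The Dirac equation}\label{sec:dirac}

We consider a Dirac field of charge $e$ and mass $m\geq0$,
\begin{equation}\label{eq:dirac}
 (i\hbar\gamma^\mu\nabla_\mu-e\gamma^\mu A_\mu-m)\Psi=0,\qquad
 \nabla_\mu=\partial_\mu-\tfrac14\omega_{\mu\hat\alpha\hat\beta}\gamma^{\hat\alpha}\gamma^{\hat\beta},
\end{equation}
where $\gamma^\mu\circ\gamma^\nu=-g^{\mu\nu}$ and $\omega_{\mu\hat\alpha\hat\beta}=e_{\hat\alpha}\cdot\nabla_\mu e_{\hat\beta}$. We work on $[0,T]\times\mathbb{R}^3$, with a tetrad adapted to the spacelike slices of constant $t=x^0$:
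\begin{equation}
 e_{\hat0}=n=N^{-1}(\partial_t-N^i\partial_i),\qquad e_a=e_a^i\partial_i .
\end{equation}
The functions $N$, $1/N$, $N^i$, $A_\mu$, the matrix $e_a^i$ and its inverse are assumed to be smooth and bounded together with all their derivatives. We show in Sec.~\ref{sec:estimate} that this covers wave packets on any globally hyperbolic spacetime.

Let $\beta=\gamma^{\hat0}$, $\alpha^a=\gamma^{\hat0}\gamma^a$ and $\sigma^{ab}=-\frac i2[\alpha^a,\alpha^b]$. For the rescaled field $\psi=(\sqrt g/N)^{1/2}\Psi$, the flux of the Dirac current through a slice is $\|\psi\|^2=\int\psi^\dagger\psi\,d^3x$. After multiplication by $-N\gamma^{\hat0}$, Eq.~\eqref{eq:dirac} becomes a first-order equation for $\psi$ whose Weyl symbol is
\begin{equation}\label{eq:D}
 D=D_0+\hbar\,V^\mu\circ w_\mu,\qquad D_0=V^\mu k_\mu+Nm\beta,
\end{equation}
where
\begin{equation}
 k_\mu=p_\mu+eA_\mu,\qquad V^\mu=N\gamma^{\hat0}\gamma^\mu,\qquad w_\mu=\tfrac14\omega_{\mu ab}\sigma^{ab}.
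\end{equation}
Indeed, the Dirac action shows that this operator is formally symmetric for $dt\,d^3x$, so its Weyl symbol is the Hermitian part of the expression obtained by the substitution $-i\hbar\partial_\mu\to p_\mu$. Only the totally antisymmetric part of $\omega_{\hat\mu\hat\alpha\hat\beta}$ contributes. The components $\omega_{ab\hat0}=\nabla_an_b$ are symmetric and drop out, which leaves the $SU(2)$ connection $w_\mu$.

Since $V^0=1$, we have $D=p_0+H$, and the equation reads $i\hbar\partial_t\psi=\Op(H)\psi$. This is a symmetric hyperbolic system, and its propagator is unitary on $L^2$. The principal symbol can be written as
\begin{equation}
 D_0=Nn^\mu k_\mu+\lambda U,\qquad U=\frac{\alpha^ak_a+\beta m}{E},\qquad \lambda=NE,\qquad E=\sqrt{m^2+k_ak^a},
\end{equation}
with $U^2=1$. The positive-energy projector and the corresponding eigenvalue are
\begin{equation}
 \Pi_0=\tfrac12(1+U),\qquad h=Nn^\mu k_\mu+\lambda .
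\end{equation}
They are smooth functions of position, momentum and mass wherever $E>0$. This is why the massive and massless cases can be treated together. We call a matrix diagonal if it commutes with $U$, and off-diagonal if it anticommutes with $U$.

\section{Semiclassical expansion}\label{sec:expansion}

This section provides the tools for the analysis. We define the observables in Sec.~\ref{sec:symbols}, and we correct the projector $\Pi_0$ to all orders in Sec.~\ref{sec:projector}. In Sec.~\ref{sec:parity}, we introduce the symmetry that separates the even and odd orders.

\subsection{Symbols and observables}\label{sec:symbols}

A symbol is a $4\times4$ matrix function of $t$ and $z=(x^i,k_i)$. We denote its Weyl quantization in the canonical variables $(x^i,p_i)$ by $\Op(B)$, and we set $\ev{B}_t=\langle\psi(t),\Op(B)\psi(t)\rangle$ for a solution with $\|\psi\|=1$. With $\partial^\mu=\partial/\partial k_\mu$, the Poisson bracket is
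\begin{equation}
 \{B,G\}=\Lambda^{KL}\partial_KB\,\partial_LG=\partial^\mu B\,\partial_\mu G-\partial_\mu B\,\partial^\mu G+eF_{\mu\nu}\partial^\mu B\,\partial^\nu G .
\end{equation}

We use two standard facts about symbols with bounded derivatives \cite[Chap.~4]{Zworski}. First, the $L^2$ operator norm of $\Op(B)$ is bounded by finitely many derivatives of $B$, uniformly for $0<\hbar\leq1$. Second, $\Op(B)\Op(G)=\Op(B\#G)$, where
\begin{equation}\label{eq:moyal}
 B\#G=BG+\frac{\hbar}{2i}\{B,G\}+\dots
\end{equation}
The term of order $l$ is $(\hbar/2i)^l$ times a real bidifferential operator of order $l$ in each argument, which is symmetric for even $l$. Each remainder is bounded by the next power of $\hbar$ times finitely many derivatives of $B$ and $G$. This remains true when one factor is $H$ and the other has compact support. The Dirac equation gives the exact identity
\begin{equation}\label{eq:heis}
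 \frac{d}{dt}\ev{B}_t=\ev{\cD B}_t,\qquad \cD B=\frac i\hbar[D,B]_\# .
\end{equation}
Until Sec.~\ref{sec:estimate}, we work with formal series $B=\sum_l\hbar^lB_l$. On these, $\#$ is a local operation and $\cD$ is a derivation.

Let $\bn B=dB+i[w,B]$, where $w$ is pulled back to the cotangent bundle. On spatial tetrad indices, $\bn$ acts through $\omega_{\mu ab}$, so that $\alpha^a$ and $\sigma^{ab}$ are parallel. The curvature of this connection is
\begin{equation}
 r_{\mu\nu}=2\partial_{[\mu}w_{\nu]}+i[w_\mu,w_\nu]=\tfrac14\mathcal{R}_{ab\mu\nu}\sigma^{ab}.
\end{equation}
We define
\begin{equation}
 \widetilde B=B+\hbar\,w_\mu\circ\partial^\mu B,\qquad \{B,G\}_w=\Lambda^{KL}\bn_KB\,\bn_LG .
\end{equation}
Then $D=\widetilde{D_0}$, and Appendix~\ref{app:product} shows that
\begin{equation}\label{eq:product}
 \widetilde B\#\widetilde G=\widetilde{BG}+\frac{\hbar}{2i}\{B,G\}_w+\Or(\hbar^2).
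\end{equation}

The classical observables of a spinning particle, to linear order in the spin tensor, and their symbols are
\begin{equation}\label{eq:obs}
 \cA=f(z)+q_{ab}(z)S^{ab},\qquad \widehat\cA=\widetilde f+\frac\hbar2q_{ab}\sigma^{ab}.
\end{equation}
Here, $f$ and $q_{ab}=-q_{ba}$ are real and have bounded derivatives of all orders. Coordinate functions are included by cutting them off away from the trajectories of interest. The choice $f=x^i$ gives the centroid of the charge density, and $f=k_i$ gives the kinetic momentum $-i\hbar\partial_i+eA_i+\hbar w_i$.

\subsection{The positive-energy projector}\label{sec:projector}

On the region $E>0$, there is a unique formal series $\Pi=\Pi_0+\hbar\Pi_1+\dots$ such that
\begin{equation}\label{eq:Pi}
 \Pi\#\Pi=\Pi,\qquad \cD\Pi=0 .
\end{equation}
This construction is well known \cite{HS,EW,NS,PST}, and we recall its short proof in Appendix~\ref{app:projector}. Since $\Pi^\dagger$ solves the same equations, $\Pi$ is Hermitian.

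We call $\Pi\#B\#\Pi$ the projection of $B$. Projection commutes with $\cD$. We write $B\simeq G+\Or(\hbar^l)$ if the projection of $B-G$ starts at order $\hbar^l$. The leading coefficient $B_l$ of a projected series satisfies $B_l=\Pi_0B_l\Pi_0$, so it is a $2\times2$ matrix acting on the two spin states.

\subsection{Reversal of $\hbar$}\label{sec:parity}

In the Dirac representation, $\alpha^a=\tau_1\otimes\tau_a$ and $\beta=\tau_3\otimes1$, where $\tau_a$ are the Pauli matrices. Let $\cJ$ be complex conjugation followed by $\tau_3\otimes i\tau_2$. This antiunitary map satisfies
\begin{equation}
 \cJ^2=-1,\qquad \cJ\alpha^a\cJ^{-1}=\alpha^a,\qquad \cJ\beta\cJ^{-1}=\beta,\qquad \cJ\sigma^{ab}\cJ^{-1}=-\sigma^{ab}.
\end{equation}
It is the quaternionic structure familiar from Kramers degeneracy \cite{ASSS}. We combine it with a change of the sign of $\hbar$,
\begin{equation}
 \Theta\Big(\sum_l\hbar^lB_l\Big)=\sum_l(-\hbar)^l\cJ B_l\cJ^{-1},
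\end{equation}
and we call a series even if $\Theta B=B$. The map $\Theta$ acts on symbols at fixed $(t,x,p)$, so no symmetry of the metric or of the electromagnetic field is needed.

The combination $\hbar/i$ is invariant under $\Theta$. Hence, $\Theta$ preserves the product $\#$. Both $D$ and $\widehat\cA$ are even, because their terms of order $\hbar^0$ commute with $\cJ$ and their terms of order $\hbar$ anticommute with it. It follows that $\Theta$ commutes with $\cD$. By uniqueness, $\Pi$ is also even.

Now let $G=\Pi_0G\Pi_0$ be a Hermitian matrix with $\cJ G\cJ^{-1}=\pm G$. If $\xi\in\operatorname{ran}\Pi_0$ is an eigenvector with eigenvalue $c$, then $\cJ\xi$ lies in the same two-dimensional space, is orthogonal to $\xi$, and has eigenvalue $\pm c$. Thus, $G=c\,\Pi_0$ for the upper sign, and $G$ is traceless for the lower sign.

We apply this to the leading coefficient of the projection of an even Hermitian series $B$. If its order $l$ is even, we subtract $\hbar^l\widetilde c$ from $B$. If $l$ is odd, we subtract $\hbar^lG$. In both cases, the remainder is even and Hermitian, and its projection starts one order higher. By induction,
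\begin{equation}\label{eq:normal}
 B\simeq\sum_{l\ \mathrm{even}}\hbar^l\,\widetilde{c_l}+\sum_{l\ \mathrm{odd}}\hbar^lG_l ,
\end{equation}
where the $c_l$ are real functions and the $G_l=\Pi_0G_l\Pi_0$ are Hermitian and traceless. The even orders are therefore independent of the spin, and the odd orders are linear in the polarization vector.

\section{Spin Hall dynamics}\label{sec:dynamics}

We now determine the evolution of positive-energy observables. Section~\ref{sec:leading} treats the leading order and constructs conserved symbols. In Sec.~\ref{sec:next}, we compute the next order, and in Sec.~\ref{sec:rays} we express it through covariant ray equations. In Sec.~\ref{sec:estimate}, we pass from formal series to exact solutions.

\subsection{Dynamics at leading order}\label{sec:leading}

The vector field $X$ defined by $Xf=\{h,f\}$ generates the motion under the Lorentz force, parametrized by $t$:
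\begin{equation}\label{eq:lorentz}
 \frac{dx^\mu}{dt}=\frac NEk^\mu,\qquad k^\nu\nabla_\nu k_\mu=ek^\nu F_{\nu\mu},\qquad k^\mu=En^\mu+k^ae_a^\mu .
\end{equation}
We denote its flow from time $0$ to time $t$ by $\Phi_t$. We fix a compact set $\cK$ of initial points and a compact set of masses $\mathcal I\subset[0,\infty)$, and we assume that
\begin{equation}\label{eq:gap}
 E>0\quad\text{on }\Phi_t(\cK),\qquad 0\leq t\leq T,\quad m\in\mathcal I .
\end{equation}
This only excludes massless trajectories that reach zero momentum. By compactness, $E$ has a positive lower bound on the trajectories starting in some bounded neighborhood $\mathcal U$ of $\cK$. All formal series are considered on these trajectories.

Suppose that a projected series $B$ starts with $\hbar^lB_l$. Then $[D_0,B_l]=0$, so $\cD B$ is a projected series that starts at order $\hbar^l$ or higher. Its coefficient of $\hbar^l$ does not involve $B_{l+1}$, because $\Pi_0[D_0,B_{l+1}]\Pi_0=0$. As shown in Appendix~\ref{app:berry}, this coefficient is
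\begin{equation}\label{eq:T}
 \cT B_l=\Pi_0\big(\bn_XB_l+i[\mathsf M,B_l]\big)\Pi_0,\qquad \mathsf M=\frac{eN}{4E}F_{ab}\sigma_\perp^{ab},
\end{equation}
where $\sigma_\perp^{ab}$ is the diagonal part of $\sigma^{ab}$. The first term contains the Berry connection, and $\mathsf M$ is the ``no-name'' term of Ref.~\cite{LF}.

An equation $\cT B_l=-G$ is a linear ordinary differential equation along each trajectory. This allows us to extend any projected series given at a time $t_0$ to a projected series with $\cD B=0$. Indeed, suppose that an approximation leaves $\hbar^lG$ as the leading term of $\cD B$. We add $\hbar^l\Pi\#B_l\#\Pi$, where $\cT B_l=-G$ and $B_l(t_0)$ is the leading error in the prescribed value. This raises both errors by one order.

The extension is unique, since the leading coefficient of a difference solves the homogeneous equation with zero data. Its support is carried by the flow. By uniqueness, the extension is even and Hermitian if the prescribed value is.

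\subsection{Dynamics at next-to-leading order}\label{sec:next}

Let $f(t,z)$ be a real function, and let $Y$ be the Hamiltonian vector field $Y=\{\,\cdot\,,f\}$. We abbreviate $U_K=\bn_KU$, $U_X=\bn_XU$ and $U_Y=\bn_YU$. These matrices are off-diagonal. In Appendix~\ref{app:product}, we obtain
\begin{equation}\label{eq:Df}
 \cD\widetilde f=\widetilde{\bn_YD_0}+\hbar\,(V^\mu\circ r_{\mu i})\,\partial^if+\Or(\hbar^2),\qquad
 \bn_YD_0=Xf+(U-1)Y\lambda+\lambda U_Y .
\end{equation}
The projections of the last two terms in $\bn_YD_0$ vanish at leading order, but not at order $\hbar$. They are computed in Appendix~\ref{app:berry}, with the result
\begin{equation}\label{eq:Dfproj}
 \cD\widetilde f\simeq\widetilde{Xf}+\hbar\Big(\frac NEk^\mu r_{\mu i}\,\partial^if+\frac i4[U_X,U_Y]+\bn_Y\mathsf M\Big)+\Or(\hbar^2).
\end{equation}
The corrections come from the curvature of $w$, the Berry curvature and the no-name term.

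To evaluate them, we introduce
\begin{equation}
 u^a=\frac{k^a}{E},\qquad \kappa_\alpha=k^\nu\nabla_\nu n_\alpha+eF_{\alpha\nu}n^\nu .
\end{equation}
Equation~\eqref{eq:lorentz} and Appendix~\ref{app:berry} give
\begin{subequations}\label{eq:ids}
\begin{align}
 \bn_Xk_a&=-N\kappa_a+eNu^cF_{ca},\\
 \tfrac i4[U_X,U_Y]&=-\frac{1}{2E^2}\sigma_\perp^{ab}\,\bn_Xk_a\,\bn_Yk_b,\label{eq:ids2}\\
 \Pi_0\big(\bn\sigma_\perp^{ab}\big)\Pi_0&=-\frac1E\,\Pi_0\big(u^a\sigma_\perp^{cb}+u^b\sigma_\perp^{ac}\big)\Pi_0\,\bn k_c,\label{eq:ids3}\\
 i[\mathsf M,\sigma_\perp^{ab}]&=\frac{eN}{E}F_{cd}\Big[(\delta^{da}-u^du^a)\sigma_\perp^{cb}+(\delta^{db}-u^du^b)\sigma_\perp^{ac}\Big].\label{eq:ids4}
\end{align}
\end{subequations}
We insert these relations into Eq.~\eqref{eq:Dfproj}, and into Eq.~\eqref{eq:T} for the spin part of the observable. In both cases, the terms containing $u^cF_{ca}$ cancel in pairs. We find
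\begin{equation}\label{eq:generator}
 \cD\widehat\cA\simeq\widehat{\cL\cA}+\Or(\hbar^2),
\end{equation}
where
\begin{subequations}\label{eq:L}
\begin{align}
 \cL f&=Xf+S^{ab}\Big[\Big\{\frac{eN}{2E}F_{ab},f\Big\}_w+\frac{N}{2E}k^\mu\mathcal R_{ab\mu i}\,\partial^if-\frac{N}{E^2}\kappa_b\{k_a,f\}_w\Big],\label{eq:Lf}\\
 \cL(q_{ab}S^{ab})&=S^{ab}\bn_Xq_{ab}+\frac NEq_{ab}\Big[eF_c{}^aS^{cb}+eF_c{}^bS^{ac}+\big(u^aS^{cb}+u^bS^{ac}\big)\kappa_c\Big].\label{eq:LS}
\end{align}
\end{subequations}
No inverse power of the mass appears in these expressions.

\subsection{Effective ray equations}\label{sec:rays}

We show in Appendix~\ref{app:MP} that $\cL$ is the derivative $d/dt$, to linear order in $S^{\alpha\beta}$, along the solutions of
\begin{subequations}\label{eq:SH}
\begin{align}
 \dot x^\mu&=k^\mu+\frac{1}{k\cdot n}S^{\mu\alpha}\big(k^\nu\nabla_\nu n_\alpha+eF_{\alpha\nu}n^\nu\big),\label{eq:SHx}\\
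 \dot x^\nu\nabla_\nu k_\mu&=e\dot x^\nu F_{\nu\mu}-\tfrac12R_{\mu\nu\alpha\beta}k^\nu S^{\alpha\beta}-\tfrac e2S^{\alpha\beta}\nabla_\mu F_{\alpha\beta},\label{eq:SHk}\\
 \dot x^\nu\nabla_\nu S^{\alpha\beta}&=2k^{[\alpha}\dot x^{\beta]}+eF_\nu{}^\alpha S^{\nu\beta}-eF_\nu{}^\beta S^{\nu\alpha},\label{eq:SHS}
\end{align}
\end{subequations}
subject to
\begin{equation}\label{eq:constraints}
 S^{\alpha\beta}n_\beta=0,\qquad k\cdot k+m^2+eF_{\alpha\beta}S^{\alpha\beta}=0 .
\end{equation}
These are the Mathisson-Papapetrou equations \cite{Dixon} with the dipole moment $eS^{\alpha\beta}$ and the Corinaldesi-Papapetrou spin supplementary condition \cite{CP}. They apply for every $m\geq0$, and the mass enters only through Eq.~\eqref{eq:constraints}.

To linear order, the solution with initial data $(z,S)$ passes at time $t$ through the point
\begin{equation}
 \Phi_t(z)+S^{ab}\Delta_{ab}(t,z),
\end{equation}
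which defines the spin Hall deflection $\Delta_{ab}$. More generally, let $\cA_s$ solve $\cL\cA_s=0$ for $0\leq s\leq t$, with $\cA_t=\cA$, and set $\cA^{[t]}=\cA_0$. Then $\cA^{[t]}(z,S)$ is the value of $\cA$ at time $t$ on that solution, again to linear order in $S$.

\subsection{Higher orders and error estimate}\label{sec:estimate}

Let $B(s)$ be the projected series with $\cD B=0$ and $B(t)=\Pi\#\widehat\cA\#\Pi$. By Eq.~\eqref{eq:generator},
\begin{equation}
 \cD\big(\Pi\#\widehat{\cA_s}\#\Pi\big)=\hbar^2W(s)+\Or(\hbar^3)
\end{equation}
for some matrix $W$. The difference $B(s)-\Pi\#\widehat{\cA_s}\#\Pi$ vanishes at $s=t$. Its coefficients of order $\hbar^0$ and $\hbar^1$ solve, in turn, the homogeneous transport equation, so they vanish for all $s$. The difference is also even and Hermitian. Equation~\eqref{eq:normal} therefore gives
\begin{equation}\label{eq:B0}
 B(0)\simeq\widehat{\cA^{[t]}}+\hbar^2\widetilde{c_2}+\hbar^3G_3+\hbar^4\widetilde{c_4}+\dots
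\end{equation}
The coefficients are determined by transport equations. For example, $\cT(c\,\Pi_0)=(Xc)\Pi_0$ implies
\begin{equation}\label{eq:c2}
 c_2(t,z)=\frac12\int_0^t\operatorname{tr}W\big(s,\Phi_s(z)\big)\,ds .
\end{equation}

It remains to relate these series to exact solutions. We denote the truncation of a series after the order $\hbar^\ell$ by a superscript $(\ell)$. Let $\chi$ be a smooth real function supported in $\cK$, and let $Q(s)$ be the projected series with $\cD Q=0$ and $Q(0)=\Pi\#\chi\#\Pi$. The number
\begin{equation}
 \eta_\ell=\big\|\psi(0)-\Op\big(Q^{(\ell)}(0)\big)\psi(0)\big\|
\end{equation}
measures how far the initial data are from having positive energy and being localized in $\cK$. We set $\varepsilon=\hbar^{\ell+1}+\eta_\ell$.

If a compactly supported series satisfies $\cD G=0$, then $\Op(\cD G^{(\ell+1)})$ has norm $\Or(\hbar^{\ell+1})$. We apply this to $Q$. Duhamel's formula and the unitarity of the propagator give
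\begin{equation}\label{eq:loc}
 \big\|\psi(s)-\Op\big(Q^{(\ell)}(s)\big)\psi(s)\big\|=\Or(\varepsilon),\qquad 0\leq s\leq T .
\end{equation}
Hence, $\ev{G^{(\ell)}}_s=\Or(\varepsilon)$ whenever $Q\#G\#Q=0$ at time $s$. This holds if $G\simeq0$, because $Q=\Pi\#Q\#\Pi$. It also holds if $G$ vanishes near $\Phi_s(\cK)$.

We can therefore multiply $\cA$ by $\chi_1\circ\Phi_t^{-1}$, where $\chi_1\in C_c^\infty(\mathcal U)$ equals $1$ near $\cK$. This makes $B$ compactly supported without changing the coefficients in Eq.~\eqref{eq:B0} near $\cK$. Using Eq.~\eqref{eq:heis}, we obtain
\begin{equation}
 \ev{\widehat\cA}_t=\ev{B^{(\ell+1)}(t)}_t+\Or(\varepsilon)=\ev{B^{(\ell+1)}(0)}_0+\Or(\varepsilon).
\end{equation}
By Eq.~\eqref{eq:loc}, we may now substitute Eq.~\eqref{eq:B0}. Every constant involves finitely many derivatives of functions that are smooth in $(s,t,z,m)$ on a compact set where $E>0$. The constants are thus uniform in $t$ and $m$. We have proved the following statement.

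\medskip
\noindent\textit{Main result. Assume Eq.~\eqref{eq:gap}, and let $\cA$ be an observable of the form \eqref{eq:obs}. There are real functions $c_2,c_4,\dots$ and traceless Hermitian matrices $G_3,G_5,\dots$, with $G_l=\Pi_0G_l\Pi_0$, which depend on $(t,z,m)$ but not on $\hbar$ or $\psi$, with the following property. For each $\ell\geq2$, there is a constant $C$ such that every normalized solution of the Dirac equation satisfies}
\begin{equation}\label{eq:main}
 \bigg|\ev{\widehat\cA}_t-\Big\langle\widehat{\cA^{[t]}}+\sum_{\substack{2\leq l\leq\ell\\ l\ \mathrm{even}}}\hbar^l\widetilde{c_l}+\sum_{\substack{3\leq l\leq\ell\\ l\ \mathrm{odd}}}\hbar^lG_l\Big\rangle_0\bigg|\leq C\big(\hbar^{\ell+1}+\eta_\ell\big)
\end{equation}
\textit{for all $0\leq t\leq T$, $m\in\mathcal I$ and $0<\hbar\leq1$. The symbols at time $0$ are cut off outside a neighborhood of $\cK$.}
\medskip

For $\ell=2$ and $\eta_2=\Or(\hbar^3)$, this is Eq.~\eqref{eq:intro}. No WKB or Gaussian form is assumed for the solution, and the mass may depend on $\hbar$ in any way within $\mathcal I$.

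The result extends to globally hyperbolic spacetimes, foliated by smooth spacelike Cauchy surfaces \cite{BS}. A compact segment of a trajectory has a tubular neighborhood with coordinates $(t,x^i)$. We keep the background near the segment and extend it to $[0,T]\times\mathbb{R}^3$ as required in Sec.~\ref{sec:dirac}. For $\cK$ small enough, there is a cutoff $\vartheta(x)$ that equals $1$ near the trajectories and is supported where the two backgrounds agree. If $\psi$ solves the extended problem, then $\vartheta\psi$ solves the original equation, in the form $\partial_t\psi+\dots=0$, with the source $(V^i\partial_i\vartheta)\psi$. This source is $\Or(\varepsilon)$ by Eq.~\eqref{eq:loc}. Conservation of the norm shows that the exact solution with data $\vartheta\psi(0)$ differs from $\vartheta\psi$ by $\Or(\varepsilon)$, so it also satisfies Eq.~\eqref{eq:main}.

Longer times can be reached if the bounds of Sec.~\ref{sec:dirac} hold for all $t\geq0$ and $E$ stays between two positive constants on the trajectories starting in $\mathcal U$. Gr\"onwall's inequality then bounds each derivative of the flow, and of the solution operators of the transport equations, by an exponential in $T$. Every symbol used above results from these by finitely many derivatives, products and time integrals. Hence, $C\leq C_0e^{C_1T}$, as in the scalar case \cite{BR}. For $\eta_2=\Or(\hbar^3)$ and $\delta>0$, the error in Eq.~\eqref{eq:intro} is then $\Or(\hbar^{3-\delta})$ up to $T=\delta|\ln\hbar|/C_1$.

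\section{Wave packets}\label{sec:packets}

In this section, we apply the estimate to wave packets. We compare different polarizations in Sec.~\ref{sec:splitting}, and we expand the motion of a single packet in Sec.~\ref{sec:centroid}. We show in Sec.~\ref{sec:sharp} that the orders are optimal, and we relate the results to the literature in Sec.~\ref{sec:comparison}.

\subsection{Spin Hall splitting}\label{sec:splitting}

Choose a point $\bar z=(\bar x,\bar k)$ and a real cutoff $\chi_0$, such that $\chi_0=1$ near $\bar z$ and $\chi=1$ near the support of $\chi_0$. For a normalized scalar envelope $\varphi_\hbar$ and a unit spinor $\xi\in\operatorname{ran}\Pi_0(\bar z)$, we take the initial data
\begin{equation}\label{eq:data}
 \psi_\xi(0)=\frac{\Op(P)\varphi_\hbar\xi}{\|\Op(P)\varphi_\hbar\xi\|},\qquad P=(\Pi\#\chi_0)^{(2)} .
\end{equation}
The envelope is arbitrary, provided that the denominator stays bounded away from zero. Since $Q(0)\#\Pi\#\chi_0=\Pi\#\chi_0$, we have $\eta_2=\Or(\hbar^3)$.

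For any scalar function $c$,
\begin{equation}
 \big\langle\Op(P)\varphi_\hbar\xi,\Op(\widetilde c\,)\Op(P)\varphi_\hbar\xi\big\rangle
 =\big\langle\varphi_\hbar,\Op\big(\chi_0^2\,c\;\xi^\dagger\Pi_0\xi\big)\varphi_\hbar\big\rangle+\Or(\hbar).
\end{equation}
The matrix $\Pi_0(\bar z)\Pi_0(z)\Pi_0(\bar z)$ is Hermitian and commutes with $\cJ$. By Sec.~\ref{sec:parity}, $\xi^\dagger\Pi_0(z)\xi$ is therefore independent of $\xi$. It follows that $\ev{\widetilde{c_2}}_0$ is the same for all polarizations, up to $\Or(\hbar)$. Subtracting Eq.~\eqref{eq:main} for two polarizations $\xi$ and $\xi'$, we obtain
\begin{equation}\label{eq:splitting}
 \ev{\widehat\cA}^{\xi}_t-\ev{\widehat\cA}^{\xi'}_t
 =\big\langle\widehat{\cA^{[t]}}\big\rangle^{\xi}_0-\big\langle\widehat{\cA^{[t]}}\big\rangle^{\xi'}_0+\Or(\hbar^3).
\end{equation}
The right-hand side involves only the initial data and the ray equations \eqref{eq:SH}. Thus, these equations give the splitting in position and momentum, which is of order $\hbar$, with an error smaller by two powers of $\hbar$.

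\subsection{Motion of the centroid}\label{sec:centroid}

We now specialize to
\begin{equation}
 \varphi_\hbar(x)=\hbar^{-3/4}e^{i\bar p\cdot(x-\bar x)/\hbar}\,\varphi\Big(\frac{x-\bar x}{\sqrt\hbar}\Big),
\end{equation}
where $\bar p_i=\bar k_i-eA_i(0,\bar x)$ and $\varphi$ is a normalized Schwartz function, either even or odd. This includes Gaussian and Laguerre-Gauss packets. The Wigner function of $\varphi$ is even, so a Taylor expansion about $\bar z$ produces only integer powers of $\hbar$. Together with Eq.~\eqref{eq:moyal}, this shows that the coefficient of $\hbar^l$ in $\ev{G}_0$ or $\ev{\widetilde G}_0$ involves at most $2l$ derivatives of $G$ at $\bar z$. The leading term is $\xi^\dagger G(\bar z)\xi$.

Let $Z(t)=\ev{\widetilde z}_t$ be the mean position and momentum. Then $Z(0)=\bar z+\Or(\hbar)$. For a multi-index $\varrho$, we set $y_\varrho=(z-Z(0))^\varrho$ and define the initial moments
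\begin{equation}
 M_\varrho=\ev{\widetilde{y_\varrho}}_0=\Or\big(\hbar^{\lceil|\varrho|/2\rceil}\big),\qquad
 S^{ab}_\varrho=\frac\hbar2\ev{y_\varrho\sigma^{ab}}_0=\Or\big(\hbar^{1+\lceil|\varrho|/2\rceil}\big).
\end{equation}
In Eq.~\eqref{eq:main}, we expand $\Phi_t$ to fourth order and $\Delta_{ab}$ to second order about $Z(0)$. By the same counting of derivatives, the Taylor remainders contribute $\Or(\hbar^3)$. We obtain
\begin{equation}\label{eq:centroid}
 Z(t)=\Phi_t+S_0^{ab}\Delta_{ab}
 +\sum_{2\leq|\varrho|\leq4}\frac{M_\varrho}{\varrho!}\,\partial_z^\varrho\Phi_t
 +\sum_{1\leq|\varrho|\leq2}\frac{S^{ab}_\varrho}{\varrho!}\,\partial_z^\varrho\Delta_{ab}
 +\hbar^2c_2+\Or(\hbar^3),
\end{equation}
where all functions are evaluated at $Z(0)$, and $c_2$ has one component for each coordinate.

The first two terms form the spin Hall trajectory. At order $\hbar$, the only other contribution is the quadrupole term with $|\varrho|=2$, which is independent of the polarization at this order. It cannot be omitted. For a free massless packet in Minkowski spacetime, it reduces the speed by the variance of the transverse momentum divided by $2E^2$. The spin Hall equations alone therefore do not give the centroid of a single packet to order $\hbar$. At order $\hbar^2$, the spin enters only through the initial moments.

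\subsection{Optimality}\label{sec:sharp}

Consider a massless field in Minkowski spacetime, with $eA_\mu=(0,0,\mathcal Et,0)$ for a constant $\mathcal E\neq0$. In Appendix~\ref{app:example}, we compute the first corrections to the spin Hall equations at $t=0$ and $k_i=(E,0,0)$. We find
\begin{equation}\label{eq:sharp}
 \partial_tc_2=\frac{\mathcal E^2}{8E^4}\quad\text{for }\cA=x^1,\qquad\qquad
 \partial_tG_3=-\frac{3\mathcal E^3}{8E^6}\,\gamma^5\Pi_0\quad\text{for }\cA=x^3 .
\end{equation}
Both are nonzero. The spin-independent term in Eq.~\eqref{eq:intro} is therefore necessary, and the error in Eq.~\eqref{eq:splitting} cannot be improved in general.

\subsection{Comparison with other results}\label{sec:comparison}

Let $\boldsymbol\zeta$ be the usual rest-frame polarization vector of $\xi$, split into parts parallel and orthogonal to $\boldsymbol k$. At leading order, the initial spin tensor is $S_0^{ab}=\epsilon^{abc}S_c$, with
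\begin{equation}\label{eq:spinvector}
 \boldsymbol S=\frac\hbar2\Big(\boldsymbol\zeta_\parallel+\frac mE\boldsymbol\zeta_\perp\Big).
\end{equation}
For $m=0$, the spin is longitudinal. Equations~\eqref{eq:SHx} and \eqref{eq:SHk} are then the massless equations of Ref.~\cite{OK}, with their timelike vector field equal to $n$. The denominator $k\cdot k+(k\cdot n)^2$ used there agrees with $(k\cdot n)^2$ to the required order. Since $\Delta_{ab}$ is smooth in $m^2$, Eq.~\eqref{eq:spinvector} shows that the first-order deflection of a light particle differs from the massless one by $\Or(\hbar m)$. For longitudinal polarization, the difference is $\Or(\hbar m^2)$.

For $m>0$, Refs.~\cite{Audretsch,Rudiger,OK} use the condition $S^{\alpha\beta}k_\beta=0$. At linear order, their equations are related to Eq.~\eqref{eq:SH} by a standard change of centroid \cite{CN}. One displaces the worldline by $d^\alpha=-S^{\alpha\beta}k_\beta/m^2$, and adds $ed^\nu F_{\nu\mu}$ to $k_\mu$ and $2k^{[\alpha}d^{\beta]}$ to $S^{\alpha\beta}$. The displacement has length $\hbar|\boldsymbol k||\boldsymbol\zeta_\perp|/(2mE)$, which diverges as $m\to0$. The apparent discontinuity between the two sets of equations in Ref.~\cite{OK} thus comes from the choice of centroid. A singular redefinition of the same kind appears in kinetic theory \cite{LMH}.

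The existence of an expansion to all orders is expected from the general theory of Ref.~\cite{PST}, where the coefficients are matrices with no prescribed spin structure. Equation~\eqref{eq:normal} supplies this structure. For massless fields, it agrees with the way in which $\hbar$ is accompanied by the chirality in formal expansions \cite{HHM}. The quadrupole term in Eq.~\eqref{eq:centroid} has counterparts for Bloch electrons \cite{WLW} and for light \cite{COS}. The ray descriptions justified in Refs.~\cite{ST,GLT,COS} have errors of second order. For the spin-dependent motion of Dirac fields, Eq.~\eqref{eq:splitting} reaches third order.

\section{Conclusions}\label{sec:conclusions}

We have shown that the spin Hall equations \eqref{eq:SH} govern expectation values of exact positive-energy solutions of the Dirac equation, on curved backgrounds and uniformly in the mass. The worldline selected by the Corinaldesi-Papapetrou condition follows the centroid of the charge density, up to a quadrupole term that is independent of the spin at first order.

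A symmetry that reverses $\hbar$ separates the expansion into spin-independent even orders and spin-dependent odd orders. As a result, the first spin-dependent correction to the spin Hall transport occurs at order $\hbar^3$, and it is nonzero in general.

Our analysis has some limitations. The observer field $n$ is normal to a foliation, and massless trajectories that reach zero momentum are excluded. The coefficient $c_2$ is given by the integral \eqref{eq:c2}, but we have not reduced it to a closed covariant expression. It would be interesting to find such an expression, and to look for a similar parity for electromagnetic and gravitational waves, where constraints have to be taken into account.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Covariant products}\label{app:product}

Expanding both sides to first order gives
\begin{equation}
 \widetilde B\#\widetilde G-\widetilde{BG}=\frac{\hbar}{2i}\Big(\{B,G\}+\partial^\mu B\;i[w_\mu,G]-i[w_\mu,B]\,\partial^\mu G\Big)+\Or(\hbar^2),
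\end{equation}
which is Eq.~\eqref{eq:product}. In particular,
\begin{equation}\label{eq:comm}
 \hbar\,\cD\widetilde G=i\,\widetilde{[D_0,G]}+\hbar\,\Lambda^{KL}\,\bn_KD_0\circ\bn_LG+\Or(\hbar^2).
\end{equation}

For a scalar $f(t,z)$, we need one more order. The second-order Moyal term cancels in $[D_0,f]_\#$, because $f$ commutes with all matrices. The term of order $\hbar^0$ in $\cD\widetilde f$ is
\begin{equation}
 \{D_0,f\}+i[D_0,w_i]\,\partial^if=\bn_YD_0,
\end{equation}
where we used $Yx^i=-\partial^if$ and $Yt=0$. The coefficient of $\hbar$ is
\begin{equation}\label{eq:A1}
 \Big(-\partial_i(V^\mu\circ w_\mu)+V^\mu\circ\partial_\mu w_i+i[V^\mu\circ w_\mu,w_i]\Big)\partial^if+w_i\circ\{D_0,\partial^if\}.
\end{equation}
On the other hand,
\begin{equation}\label{eq:A2}
 w_\mu\circ\partial^\mu(\bn_YD_0)=w_\mu\circ\big(-\partial_iV^\mu+i[V^\mu,w_i]\big)\partial^if+w_i\circ\{D_0,\partial^if\}+\tfrac i2[D_0,w_i\circ w_j]\,\partial^i\partial^jf .
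\end{equation}
The last term vanishes, since $w_i\circ w_j$ is a multiple of the identity. Subtracting Eq.~\eqref{eq:A2} from Eq.~\eqref{eq:A1} leaves $(V^\mu\circ r_{\mu i})\partial^if$. This proves Eq.~\eqref{eq:Df}.

\section{Construction of the projector}\label{app:projector}

Suppose that $\Pi'=\Pi_0+\dots+\hbar^{l-1}\Pi_{l-1}$ satisfies
\begin{equation}
 \Pi'\#\Pi'-\Pi'=\hbar^lG+\Or(\hbar^{l+1}),\qquad [D,\Pi']_\#=\hbar^lG'+\Or(\hbar^{l+1}).
\end{equation}
This holds for $l=1$. The first left-hand side commutes with $\Pi'$, so $G$ is diagonal. Taking its commutator with $D$ gives $U\circ G'=[D_0,G]=0$, so $G'$ is off-diagonal. Adding $\hbar^l\Pi_l$ removes both errors if and only if $U\circ\Pi_l=-G$ and $\lambda[U,\Pi_l]=-G'$. The unique solution is
\begin{equation}
 \Pi_l=-UG-\frac{1}{2\lambda}UG' .
\end{equation}
It is smooth wherever $E>0$, including at $m=0$.

\section{Berry curvature and no-name term}\label{app:berry}

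In this appendix, $B\doteq G$ means $\Pi_0B\Pi_0=\Pi_0G\Pi_0$. We start with the algebraic identities. The matrices $\alpha_\perp^a=\alpha^a-u^aU$ are off-diagonal, and they satisfy
\begin{equation}
 \alpha_\perp^a\circ\alpha_\perp^b=\delta^{ab}-u^au^b,\qquad [\alpha_\perp^a,\alpha_\perp^b]=2i\sigma_\perp^{ab},\qquad \bn U=\frac1E\alpha_\perp^a\,\bn k_a .
\end{equation}
This gives Eq.~\eqref{eq:ids2}. Equation~\eqref{eq:ids3} follows from $\bn\alpha_\perp^a=-U\,\bn u^a-u^a\,\bn U$, and Eq.~\eqref{eq:ids4} follows from $i[\mathsf M,\alpha_\perp^a]=(eN/E)F_{cd}\,\alpha_\perp^c(\delta^{da}-u^du^a)$.

Differentiating $k_a=e_a^\mu k_\mu$ at fixed $k_\mu$, we find
\begin{equation}\label{eq:dk}
 \bn_ik_a=-\Gamma^\rho_{i\nu}k_\rho e_a^\nu-E\,\nabla_in_a .
\end{equation}
After contraction with $e_b^i$, both terms are symmetric in $a$ and $b$. Hence,
\begin{equation}\label{eq:UU}
 \{k_a,k_b\}_w=eF_{ab},\qquad \lambda\{U,U\}_w=4i\,\mathsf M .
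\end{equation}
Furthermore, $D_0=h+\lambda(U-1)$ implies, for any $G$,
\begin{equation}\label{eq:split}
 \Lambda^{KL}\,\bn_KD_0\circ\bn_LG\doteq\bn_XG+\lambda\Lambda^{KL}\,U_K\circ\bn_LG .
\end{equation}

If $G$ is diagonal, the off-diagonal part of $\bn_LG$ is $\frac12[U_L,G]U$. The Jacobi identity then gives
\begin{equation}
 \lambda\Lambda^{KL}\,U_K\circ\bn_LG\doteq\frac\lambda4\Lambda^{KL}[U_K,[U_L,G]]=i[\mathsf M,G].
\end{equation}
Together with Eq.~\eqref{eq:comm}, this proves Eq.~\eqref{eq:T}.

We turn to Eq.~\eqref{eq:Dfproj}. Let $\Pi_-=\frac12(1-U)$, and let $c$ be a scalar. Both $\Pi\#\widetilde{\Pi_-}$ and $\widetilde{\Pi_-}\#\Pi$ are $\Or(\hbar)$, so $\widetilde{\Pi_-}\#\widetilde c\,\#\widetilde{\Pi_-}\simeq\Or(\hbar^2)$. We expand this product by Eq.~\eqref{eq:product}. Terms of order $\hbar$ with an outer factor $\Pi_-$ do not contribute, and we obtain
\begin{equation}
 \widetilde{c\,\Pi_-}+\frac{\hbar}{8i}\,c\,\{U,U\}_w\simeq\Or(\hbar^2).
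\end{equation}
With $c=-2Y\lambda$, this becomes
\begin{equation}\label{eq:C1}
 \big[(U-1)Y\lambda\big]^{\sim}\simeq-\frac{i\hbar}{4}(Y\lambda)\{U,U\}_w+\Or(\hbar^2).
\end{equation}

For the remaining term, we choose $G=-\frac i2UU_Y$, so that $i[D_0,G]=\lambda U_Y$. Since $G$ is off-diagonal, the projection of $\widetilde G$ is $\Or(\hbar)$. By Sec.~\ref{sec:leading}, $\cD$ does not lower the order of a projected series. Thus, $\hbar\,\cD\widetilde G\simeq\Or(\hbar^2)$, and Eqs.~\eqref{eq:comm} and \eqref{eq:split} give
\begin{equation}\label{eq:C2}
 \widetilde{\lambda U_Y}\simeq-\hbar\big(\bn_XG+\lambda\Lambda^{KL}\,U_K\circ\bn_LG\big)+\Or(\hbar^2).
\end{equation}
Differentiating $U\circ U_Y=0$ gives $\bn_XU_Y\doteq-U_X\circ U_Y$. Also, a product of three off-diagonal matrices is off-diagonal. Therefore,
\begin{equation}\label{eq:C3}
 \bn_XG\doteq-\frac i4[U_X,U_Y],\qquad U_K\circ\bn_LG\doteq\frac i4[U_K,\bn_LU_Y].
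\end{equation}
The Hamiltonian vector field $Y$ preserves $\Lambda$. By Cartan's formula, the covariant Lie derivative of the one-form $\bn U$ along $Y$ is $\bn U_Y+i[r(Y,\cdot),U]$. Hence,
\begin{equation}\label{eq:C4}
 \Lambda^{KL}[U_K,\bn_LU_Y]=\bn_Y\{U,U\}_w+i\,[\partial^jU,[r_{ij},U]]\,\partial^if
 \doteq\bn_Y\{U,U\}_w-4i\,(\partial^jU\circ r_{ji})\,\partial^if .
\end{equation}
Equations~\eqref{eq:C2}--\eqref{eq:C4} yield
\begin{equation}\label{eq:C5}
 \widetilde{\lambda U_Y}\simeq\hbar\Big(\frac i4[U_X,U_Y]-\frac{i\lambda}{4}\bn_Y\{U,U\}_w-\lambda(\partial^jU\circ r_{ji})\,\partial^if\Big)+\Or(\hbar^2).
\end{equation}
Finally, $V^\mu=\partial^\mu D_0$ and $\partial^\mu h=(N/E)k^\mu$, so that
\begin{equation}\label{eq:C6}
 V^\mu\circ r_{\mu i}\doteq\frac NEk^\mu r_{\mu i}+\lambda\,\partial^jU\circ r_{ji}.
\end{equation}
We insert Eqs.~\eqref{eq:C1}, \eqref{eq:C5} and \eqref{eq:C6} into Eq.~\eqref{eq:Df}. The terms containing $\partial^jU\circ r_{ji}$ cancel, and the terms containing $\{U,U\}_w$ combine into $\bn_Y\mathsf M$ by Eq.~\eqref{eq:UU}. This proves Eq.~\eqref{eq:Dfproj}.

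\section{Covariant form of the ray equations}\label{app:MP}

We work to linear order in the spin. Let $v^a=-S^{ab}\kappa_b/E$, so that Eq.~\eqref{eq:SHx} reads $\dot x^\mu=k^\mu+v^ae_a^\mu$. In terms that contain the spin, we may use $\dot t=E/N$. The spatial projection of Eq.~\eqref{eq:SHS} is then Eq.~\eqref{eq:LS}. Its contraction with $n_\beta$ shows that $S^{\alpha\beta}n_\beta=0$ is preserved. The mass shell in Eq.~\eqref{eq:constraints} is also preserved, since the terms $2ek^\alpha F_{\alpha\beta}v^\beta$ and $eS^{\alpha\beta}k^\nu\nabla_\nu F_{\alpha\beta}$ appear with opposite signs in the derivatives of $k\cdot k$ and $eF_{\alpha\beta}S^{\alpha\beta}$.

Splitting the tetrad connection into rotations and boosts gives
\begin{subequations}
\begin{align}
 R_{ab\mu\nu}&=\mathcal R_{ab\mu\nu}+\nabla_\mu n_a\nabla_\nu n_b-\nabla_\nu n_a\nabla_\mu n_b,\\
 S^{\alpha\beta}\nabla_iF_{\alpha\beta}&=S^{ab}\bn_iF_{ab}+2S^{ab}(\nabla_in_a)F_{b\nu}n^\nu .
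\end{align}
\end{subequations}
The spatial components of Eq.~\eqref{eq:SHk} therefore become
\begin{equation}\label{eq:kdot}
\begin{split}
 \dot k_i={}&\Big(\Gamma^\rho_{i\nu}k_\rho k^\nu+ek^\nu F_{\nu i}-\tfrac e2S^{ab}\bn_iF_{ab}\Big)+\tfrac12k^\mu\mathcal R_{ab\mu i}S^{ab}\\
 &+v^a\big(\Gamma^\rho_{i\nu}k_\rho e_a^\nu+E\nabla_in_a+eF_{ai}\big).
\end{split}
\end{equation}
The first bracket and $\dot x^\mu=k^\mu$ are generated by the Hamiltonian $\frac12(k\cdot k+m^2+eF_{ab}S^{ab})$, with $S^{ab}$ treated as parallel for $\bn$. On the mass shell, and with $t$ as parameter, the same motion is generated by
\begin{equation}
 Nn^\mu k_\mu+N\sqrt{E^2+eF_{ab}S^{ab}}=h+\frac{eN}{2E}F_{ab}S^{ab}+\Or(S^2).
\end{equation}
This gives $Xf$ and the first correction in Eq.~\eqref{eq:Lf}. The curvature term in Eq.~\eqref{eq:kdot} gives the second correction. By Eq.~\eqref{eq:dk}, the last line of Eq.~\eqref{eq:kdot} equals $v^a\{k_a,k_i\}_w$, while $v^ae_a^i=v^a\{k_a,x^i\}_w$. These give the third correction.

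\section{Uniform electric field}\label{app:example}

Let $\Sigma^a=\frac12\epsilon^{abc}\sigma^{bc}$, so that $\alpha^a=\gamma^5\Sigma^a$. We restrict the example of Sec.~\ref{sec:sharp} to the eigenspace $\gamma^5=\varsigma=\pm1$, and we set $\epsilon=\varsigma\hbar/2$. The symbols below do not depend on $x$, so $\#$ is the matrix product. Equation~\eqref{eq:Pi} is solved by
\begin{equation}
 \Pi=\tfrac12(1+\varsigma\,\boldsymbol\nu\cdot\boldsymbol\Sigma),\qquad \boldsymbol\nu\cdot\boldsymbol\nu=1,\qquad \epsilon\,\dot{\boldsymbol\nu}=\boldsymbol k\times\boldsymbol\nu ,
\end{equation}
where the dot now denotes $\partial_t$ at fixed $p$. This is the adiabatic series of a two-level system \cite{Berry}. The exact velocity and the spin satisfy $\cD x^a=\alpha^a\simeq\nu^a$ and $\frac\hbar2\Sigma^a\simeq\epsilon\nu^a$.

Take $\boldsymbol k=(k_1,\mathcal Et,0)$ with $k_1>0$. Its polar angle $\theta$ satisfies $\dot\theta=k_1\mathcal E/E^2$. In the frame that rotates with $\boldsymbol k$, the components of $\boldsymbol\nu$ obey
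\begin{equation}
 \epsilon\dot\nu_3=E\nu_2,\qquad \epsilon(\dot\nu_2+\dot\theta\nu_1)=-E\nu_3,\qquad \nu_1=\sqrt{1-\nu_2^2-\nu_3^2}.
\end{equation}
With $b=-k_1\mathcal E/E^3$, iteration gives
\begin{equation}
 \nu_1=1-\tfrac12\epsilon^2b^2+\Or(\epsilon^4),\qquad
 \nu_3=\epsilon b-\epsilon^3\Big[\frac1E\frac{d}{dt}\Big(\frac{\dot b}{E}\Big)+\frac{b^3}{2}\Big]+\Or(\epsilon^5).
\end{equation}
At $t=0$, the rotating frame is the Cartesian one, and $b=-\mathcal E/E^2$, $\dot b=0$, $\ddot b=3\mathcal E^3/E^4$.

Since $\kappa_a=-\mathcal E\delta_{a2}$, Eq.~\eqref{eq:Lf} gives $\widehat{\cL x^1}\simeq1-\epsilon b\nu_3$ and $\widehat{\cL x^3}\simeq\epsilon b\nu_1$ at this point. Therefore,
\begin{equation}
 \cD x^1-\widehat{\cL x^1}\simeq\frac{\epsilon^2\mathcal E^2}{2E^4}+\Or(\epsilon^4),\qquad
 \cD x^3-\widehat{\cL x^3}\simeq-\frac{3\epsilon^3\mathcal E^3}{E^6}+\Or(\epsilon^5).
\end{equation}
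Differentiating Eq.~\eqref{eq:B0} with respect to $t$ at $t=0$ identifies these expressions with $\hbar^2\partial_tc_2+\hbar^3\partial_tG_3+\dots$, which proves Eq.~\eqref{eq:sharp}.

\end{document}
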